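\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Prop}[Lem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\mt}[1]{\operatorname{mt}(#1)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A short proof of the multiplication formula]%
{A short proof of the multiplication formula\\ for preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M15, 16G20, 17B35, 17B67}
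\keywords{Semicanonical basis, preprojective algebra, flag variety,
Euler characteristic}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer expressed the product of the evaluation
forms of two modules over a preprojective algebra through the middle terms
of the extensions between these modules. We give a short proof of their
formula, for every quiver without loops and every pair of nilpotent modules.
Working with matrices in place of extension classes, we reduce the duality
behind the formula to one trace identity and a comparison of two triangular
patterns of matrix entries. Apart from the basic properties of Euler
characteristics, only linear algebra is needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Semicanonical bases}
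Fix a finite quiver $Q$ without loops, with vertex set $I$. Let $H$ be the
set of arrows of its double $\overline{Q}$. An arrow $h\in H$ goes from
$s(h)$ to $e(h)$ and has an opposite $\bar h$. Put $\eps(h)=1$ if $h$
belongs to $Q$, and $\eps(h)=-1$ otherwise. The preprojective algebra of $Q$
is
\[
\La=\C\overline{Q}\Big/\Big\langle\sum_{h\in H}\eps(h)\,\bar h h\Big\rangle .
\]
By a module we mean a finite-dimensional nilpotent left $\La$-module.
Those with dimension vector $\dd$ form an affine variety $\La_\dd$.

Let $\n$ be the positive part of the symmetric Kac--Moody algebra attached
to $Q$. Lusztig \cite{Lu,Lu2} realized $U(\n)$ as an algebra
$\M=\bigoplus_\dd\M(\dd)$, where $\M(\dd)$ is a finite-dimensional space of
constructible functions on $\La_\dd$ (see~\ref{ssec:M}). From this he
obtained the semicanonical basis. The comultiplication of $U(\n)$ makes the
graded dual $\M^*$ into a commutative algebra.

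\subsection{Evaluation forms and extensions}
Evaluation at a point $y\in\La_\dd$ is a linear form $\del_y\in\M^*$, and
every dual semicanonical basis vector is of this kind. The sets
$\str{y}=\{z\in\La_\dd\mid\del_z=\del_y\}$ form a finite partition of
$\La_\dd$ into constructible strata. Let $R(\dd)$ contain one point from each
stratum.

Take $x'\in\La_{\dd'}$ and $x''\in\La_{\dd''}$, and put $\ee=\dd'+\dd''$.
Up to isomorphism, the middle term $\mt{\xi}$ of a class
$\xi\in\Ext^1_\La(x',x'')$ is unchanged when $\xi$ is multiplied by a nonzero
scalar. The lines $\C\xi$ with $\mt{\xi}\in\str{y}$ form a constructible
subset $\PP\Ext^1_\La(x',x'')_{\str{y}}$ of the projective space
$\PP\Ext^1_\La(x',x'')$, see~\ref{ssec:der}. We write $\chi$ for the Euler
characteristic with compact support.

\subsection{Main result}
We give a new proof of the following theorem of Gei{\ss}, Leclerc and
Schr\"oer \cite[Theorem~1]{GLS2}.

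\begin{Thm}[Multiplication formula]\label{thm1}
For all $x'\in\La_{\dd'}$ and $x''\in\La_{\dd''}$,
\begin{multline*}
\chi(\PP\Ext^1_\La(x',x''))\,\del_{x'\oplus x''}\\
=\sum_{y\in R(\ee)}\Big(\chi(\PP\Ext^1_\La(x',x'')_{\str{y}})
+\chi(\PP\Ext^1_\La(x'',x')_{\str{y}})\Big)\,\del_y .
\end{multline*}
\end{Thm}

The name is explained by the identity
$\del_{x'\oplus x''}=\del_{x'}\cdot\del_{x''}$ of \cite{GLS1}, which we
recover in~\ref{ssec:prod}. The case that gives the exchange relations of
cluster algebras is the following \cite[Theorem~2]{GLS2}.

\begin{Thm}\label{thm2}
Suppose that $\dim\Ext^1_\La(x',x'')=1$. If $\xi\in\Ext^1_\La(x',x'')$ and
$\eta\in\Ext^1_\La(x'',x')$ are nonzero, then
$\del_{x'}\cdot\del_{x''}=\del_{\mt{\xi}}+\del_{\mt{\eta}}$.
\end{Thm}

\subsection{Earlier proofs}
The proof in \cite{GLS2} is modelled on the work of Caldero and Keller
\cite{CK} on cluster categories. It has five steps.
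\begin{enumerate}
\item A bifunctorial duality between $\Ext^1_\La(M,N)$ and $\Ext^1_\La(N,M)$
is derived from a bimodule resolution of $\La$.
\item Given flags in $x'$ and $x''$, the extensions along which they lift are
described by chains of pullbacks and pushouts. This leads to two linear maps
between direct sums of $\Ext$-groups of the terms of the flags, and these
maps are shown to be adjoint.
\item The lifts of a given pair of flags are shown to form an affine space,
as in \cite[Lemma~4.4]{Lu}.
\item A variety of pairs (extension, flag) is constructed, together with its
quotient by $\C^*$.
\item The two kinds of extensions are compared through a correspondence.
\end{enumerate}
The shortest proof we know of is that of Xiao and Xu
\cite[Theorem~2.3]{XX}. They replace (5) by a count of dimensions, keep
(1)--(4), and quote the lifting criteria of (2) from \cite{GLS2}. Step (2)
also underlies the version over finite fields in \cite{CXX}. For related
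formulas for cluster characters see \cite{Pa,KPQ}, and for a recent
sheaf-theoretic treatment of acyclic quivers see \cite{SXX}.

\subsection{The method}
We keep a form of (3), and we finish with the dimension count of Xiao and Xu.
Steps (1), (2), (4) and (5) are not needed.

Write $\Ext^1_\La(x',x'')=Z^+/B^+$ and $\Ext^1_\La(x'',x')=Z^-/B^-$, where
$Z^\pm$ and $B^\pm$ are spaces of off-diagonal matrix blocks. For a flag $\f$
of $x'\oplus x''$ compatible with the decomposition, let $L^\pm_\f$ consist
of \emph{all} off-diagonal blocks that preserve $\f$, whether or not they
respect the relations of $\La$. For the trace pairing one has
\[
(B^\pm)^\perp=Z^\mp\qquad\text{and}\qquad (L^+_\f)^\perp=L^-_\f .
\]
Hence the subspaces that $L^+_\f$ and $L^-_\f$ induce in the two
$\Ext$-groups are annihilators of each other. These subspaces turn out to
consist of the extensions along which $\f$ lifts, and the theorem follows.

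The orthogonality of these subspaces is, in another form,
\cite[Proposition~2.5.2]{GLS2}, and its prototype is in \cite{CK}. Our
contribution is the description by means of $L^\pm_\f$, which makes it
immediate. The symplectic form and the moment map that we use are those of
\cite[\S12]{Lu}, and the first equality above is the calculation behind
\cite[Lemma~1]{CB} and \cite[\S8]{GLS2}. The second is the familiar fact that
the representations preserving a complete flag form a Lagrangian subspace,
restricted to the off-diagonal blocks. Both are proved below. The argument
uses the explicit relation of $\La$, so it does not cover the more general
categories of \cite{XX}.

The proof occupies Sections~\ref{sec:flags}--\ref{sec:proof}. The standard
facts on which it relies are listed in Section~\ref{sec:rec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flags and extensions}\label{sec:flags}
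%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The spaces $\M(\dd)$}\label{ssec:M}
Let $V$ be an $I$-graded vector space with dimension vector $\dd$. We regard
a representation of $\overline{Q}$ on $V$ as a tuple $y=(y_h)_{h\in H}$ of
endomorphisms of $V$, where $y_h$ sends $V_{s(h)}$ into $V_{e(h)}$ and kills
the other homogeneous components. It satisfies the relation of $\La$ when
\[
\mu(y):=\sum_{h\in H}\eps(h)\,y_{\bar h}y_h
\]
is zero. Let $\ii=(i_1,\dots,i_m)$ be a word in which each $i\in I$ occurs
$\dim V_i$ times. A \emph{flag of type $\ii$} is a chain
$\f=(V=\f^0\supset\dots\supset\f^m=0)$ of graded subspaces such that
$\f^{k-1}/\f^k$ is a line of degree $i_k$. An endomorphism, or a tuple of
endomorphisms, \emph{preserves} $\f$ if it maps each $\f^k$ into itself. The
flags of type $\ii$ preserved by $y$ form a projective variety
$\Phi_{\ii,y}$. By definition, $\M(\dd)$ is spanned by the functions
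\[
d_\ii\colon\La_\dd\to\C,\qquad y\mapsto\chi(\Phi_{\ii,y}).
\]

From now on $x'$ and $x''$ are modules on graded spaces $V'$ and $V''$. We put
\[
V=V'\oplus V'',\qquad x=x'\oplus x'',
\]
and we fix a word $\ii$ for $V$. All flags in $V$ are of type $\ii$.

\subsection{Extensions as matrix blocks}\label{ssec:der}
Consider the endomorphisms of $V$ that send $V'$ into $V''$ and kill $V''$.
Let $U^+$ be the space of those which respect the grading, and let $C^+$ be
the space of representations $c$ of $\overline{Q}$ such that every $c_h$ is
an endomorphism of this kind. The product of two such endomorphisms is zero,
even with some $x_h$ inserted between them. So for $u\in U^+$ and $c\in C^+$
we have $(1+u)^{-1}=1-u$ and
\begin{gather}
(1+u)^{-1}(x+c)(1+u)=x+c+[x,u],\label{eq:conj}\\
\mu(x+c)=\sum_{h\in H}\eps(h)\,(x_{\bar h}c_h+c_{\bar h}x_h)\in U^+,
\label{eq:mu}
\end{gather}
where $[x,u]=(x_hu-ux_h)_{h\in H}\in C^+$. Define subspaces of $C^+$ by
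\[
Z^+=\{c\mid\mu(x+c)=0\},\qquad B^+=\{[x,u]\mid u\in U^+\}.
\]
Then $B^+\subseteq Z^+$ by \eqref{eq:conj}. For $c\in Z^+$ the module $x+c$
has the submodule $x''$ with quotient $x'$. Every extension arises in this
way, since it splits as a sequence of graded vector spaces, and the
equivalences between these extensions are the maps $1+u$. This is the usual
description
\[
E^+:=\Ext^1_\La(x',x'')=Z^+/B^+,\qquad \mt{c+B^+}=x+c .
\]
In particular $\PP E^+_{\str{y}}$ is constructible, being the image of
$\{c\in Z^+\setminus B^+\mid x+c\in\str{y}\}$.

Exchanging $x'$ and $x''$ defines $U^-$, $C^-$, $Z^-$, $B^-$ and
$E^-=\Ext^1_\La(x'',x')$. Every statement proved for the sign $+$ thus has a
counterpart for the sign $-$.

\subsection{Split flags}\label{ssec:split}
Call a flag $\f$ \emph{split} if it is preserved by the projections $p'$ and
$p''$ of $V$ onto $V'$ and $V''$. Equivalently, $V$ has a basis
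$v_1,\dots,v_m$ of homogeneous vectors, each lying in $V'$ or in $V''$, such
that $\f^k$ is spanned by $v_{k+1},\dots,v_m$ for all $k$. Let
$F\subseteq\Phi_{\ii,x}$ be the closed subvariety of split flags. For
$\f\in F$ put
\[
L^\pm_\f=\{c\in C^\pm\mid c\text{ preserves }\f\},\qquad
K^\pm_\f=\big((L^\pm_\f+B^\pm)\cap Z^\pm\big)/B^\pm\subseteq E^\pm .
\]
Since $B^\pm\subseteq Z^\pm$, we have
\begin{equation}\label{eq:modular}
(L^\pm_\f+B^\pm)\cap Z^\pm=(L^\pm_\f\cap Z^\pm)+B^\pm .
\end{equation}

\subsection{Orthogonality}
The skew-symmetric form
\[
\omega(b,c)=\sum_{h\in H}\eps(h)\Tr(b_{\bar h}c_h)
\]
restricts to a perfect pairing between $C^-$ and $C^+$. We write $\perp$ for
annihilators with respect to it.

\begin{Lem}\label{lem:perp}
We have $(B^\pm)^\perp=Z^\mp$, and $(L^+_\f)^\perp=L^-_\f$ for all $\f\in F$.
\end{Lem}

\begin{proof}
Let $c\in C^+$ and $u\in U^-$. Replacing $h$ by $\bar h$ in the second term
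of \eqref{eq:mu} and using the cyclicity of the trace, we get
\[
\Tr\big(u\,\mu(x+c)\big)
=\sum_{h\in H}\eps(h)\Tr\big((ux_{\bar h}-x_{\bar h}u)\,c_h\big)
=-\omega([x,u],c).
\]
The trace pairing between $U^-$ and $U^+$ is perfect, so $\mu(x+c)=0$ if and
only if $c$ is orthogonal to $B^-$. Thus $(B^-)^\perp=Z^+$, and
$(B^+)^\perp=Z^-$ by symmetry.

Choose a basis $v_1,\dots,v_m$ for $\f$ as in~\ref{ssec:split}, and write
$y_h^{lk}$ for the coefficient of $v_l$ in $y_h(v_k)$. Let $(h,k,l)$ run over
the triples with $v_k\in V'_{s(h)}$ and $v_l\in V''_{e(h)}$. Then the
$c_h^{lk}$ are coordinates on $C^+$, the $b_{\bar h}^{kl}$ are coordinates on
$C^-$, and
\[
\omega(b,c)=\sum_{(h,k,l)}\eps(h)\,b_{\bar h}^{kl}\,c_h^{lk}.
\]
The subspace $L^+_\f$ is defined by the vanishing of the $c_h^{lk}$ with
$l<k$, and $L^-_\f$ by the vanishing of the $b_{\bar h}^{kl}$ with $k<l$.
As $k\neq l$, each triple satisfies exactly one of these two inequalities.
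\end{proof}

\begin{Prop}\label{prop:orth}
The form $\omega$ induces a perfect pairing between $E^-$ and $E^+$, for
which $K^-_\f$ is the annihilator of $K^+_\f$. In particular, for all
$\f\in F$,
\[
\dim K^+_\f+\dim K^-_\f=\dim E^+ .
\]
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:perp}, the annihilators of $B^+\subseteq Z^+$ are
$Z^-\supseteq B^-$, so the induced pairing is well defined and perfect.
The same lemma gives
\[
\big((L^+_\f+B^+)\cap Z^+\big)^\perp=(L^-_\f\cap Z^-)+B^- ,
\]
and we conclude by \eqref{eq:modular}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euler characteristics of varieties of flags}\label{sec:euler}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Splitting a flag}
As in \cite[Lemma~4.4]{Lu} and \cite[\S3]{GLS2}, we describe arbitrary flags
by graphs of linear maps.

\begin{Lem}\label{lem:split}
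Every flag $\g$ can be written as $(1+u)\f$ with $\f$ split and $u\in U^+$.
The flag $\f$ is unique, and the possible $u$ form an affine subspace of
$U^+$.
\end{Lem}

\begin{proof}
Choose homogeneous vectors $v_k\in\g^{k-1}\setminus\g^k$, taking $v_k\in V''$
whenever $\g^{k-1}\cap V''\neq\g^k\cap V''$. This happens for $\dim V''$
values of $k$, so the corresponding $v_k$ form a basis of $V''$. The vectors
$p'(v_k)$ for the other $k$ then form a basis of $V'$, and we define
$u\in U^+$ on this basis by $u(p'(v_k))=p''(v_k)$. Each $(1-u)v_k$ lies in
$V'$ or in $V''$, so $\f=(1-u)\g$ is split.

Since $1+u$ induces the identity on $V''$ and on $V/V''$, we necessarily have
$\f^k=p'(\g^k)\oplus(\g^k\cap V'')$. Finally, $(1+u_1)\f=(1+u)\f$ if and only
if $u_1-u$ preserves $\f$, which is a linear condition on $u_1-u$.
\end{proof}

\subsection{Flags of a middle term}
We can now compute $d_\ii$ on any extension in terms of the single variety
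$F$.

\begin{Prop}\label{prop:count}
For every $\xi\in E^\pm$,
\[
\chi(\Phi_{\ii,\mt{\xi}})=\chi\big(\{\f\in F\mid\xi\in K^\pm_\f\}\big).
\]
In particular, taking $\xi=0$, we have $\chi(\Phi_{\ii,x})=\chi(F)$.
\end{Prop}

\begin{proof}
By symmetry we may assume that $\xi=c+B^+$ with $c\in Z^+$. Consider the
closed subvariety
\[
Y=\{(\f,u)\in F\times U^+\mid c+[x,u]\in L^+_\f\}.
\]
Let $\f$ be any split flag and let $u\in U^+$. By \eqref{eq:conj}, $x+c$
preserves $(1+u)\f$ if and only if $x+c_1$ preserves $\f$, where
$c_1=c+[x,u]$. Since $c_1=p''(x+c_1)p'$, this holds if and only if $x$ and
$c_1$ both preserve $\f$, that is, if and only if $(\f,u)\in Y$. Hence, by
Lemma~\ref{lem:split}, the morphism
\[
Y\to\Phi_{\ii,x+c},\qquad(\f,u)\mapsto(1+u)\f
\]
is surjective and its fibers are affine spaces.

The fiber of the projection $Y\to F$ over $\f$ is the set of solutions $u$ of
the inhomogeneous linear system $c+[x,u]\in L^+_\f$. It is an affine space if
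$c\in L^+_\f+B^+$, that is, if $\xi\in K^+_\f$, and it is empty otherwise.
By~\ref{ssec:chi}, both sides of the asserted equality are equal to
$\chi(Y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the multiplication formula}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm1}}\label{ssec:main}
It suffices to evaluate both sides at $d_\ii$. As $d_\ii$ is constant on each
stratum $\str{y}$ and $\chi(\PP E^+)=\dim E^+$, we have to show that
\begin{equation}\label{eq:goal}
\dim E^+\cdot\chi(\Phi_{\ii,x})
=\int_{\C\xi\in\PP E^+}\chi(\Phi_{\ii,\mt{\xi}})
+\int_{\C\xi\in\PP E^-}\chi(\Phi_{\ii,\mt{\xi}}),
\end{equation}
where the integrals are taken with respect to $\chi$. Put
\[
X^\pm=\{(\C\xi,\f)\in\PP E^\pm\times F\mid\xi\in K^\pm_\f\}.
\]
This set is constructible, because by \eqref{eq:modular} it is the image of
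the variety of pairs $(c,\f)\in(Z^\pm\setminus B^\pm)\times F$ such that $c$
preserves $\f$. By Proposition~\ref{prop:count}, its fiber over $\C\xi$ has
Euler characteristic $\chi(\Phi_{\ii,\mt{\xi}})$. Its fiber over $\f$ is
$\PP K^\pm_\f$. Therefore
\[
\int_{\C\xi\in\PP E^\pm}\chi(\Phi_{\ii,\mt{\xi}})=\chi(X^\pm)
=\int_{\f\in F}\dim K^\pm_\f .
\]
Adding these two equalities and applying Proposition~\ref{prop:orth}, we find
that the right hand side of \eqref{eq:goal} is $\dim E^+\cdot\chi(F)$. Since
$\chi(F)=\chi(\Phi_{\ii,x})$, the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{ssec:prod}
If $\dim E^+=1$, then $\dim E^-=1$ by Proposition~\ref{prop:orth}. So
$\PP E^+$ and $\PP E^-$ are points, and Theorem~\ref{thm1} reads
$\del_x=\del_{\mt{\xi}}+\del_{\mt{\eta}}$.

It remains to check that $\del_x=\del_{x'}\cdot\del_{x''}$, which holds for
all $x'$ and $x''$. Under Lusztig's isomorphism, $d_\ii$ is the monomial in
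the Chevalley generators given by the word $\ii$. These generators are
primitive, so the coproduct of $d_\ii$ is
$\sum_J d_{\ii_J}\otimes d_{\ii_{J^c}}$, where $J$ runs over the subsets of
$\{1,\dots,m\}$ and $\ii_J$ is the corresponding subword. On the other hand,
sorting split flags by the set $J$ of steps at which $\f^k\cap V'$ drops gives
\[
F=\bigsqcup_J\Phi_{\ii_J,x'}\times\Phi_{\ii_{J^c},x''},
\]
where the terms with the wrong dimension vector are empty. Hence
$(\del_{x'}\cdot\del_{x''})(d_\ii)=\chi(F)=\del_x(d_\ii)$. \qed

\subsection{Remark}
For any subspace $W\subseteq E^+$, Proposition~\ref{prop:orth} gives
\[
\dim(K^+_\f\cap W)+\dim K^-_\f-\dim(K^-_\f\cap W^\perp)=\dim W .
\]
The argument of~\ref{ssec:main} therefore also yields
\[
\dim W\cdot\del_{x'}\cdot\del_{x''}
=\int_{\C\xi\in\PP W}\del_{\mt{\xi}}
+\int_{\C\eta\in\PP E^-\setminus\PP W^\perp}\del_{\mt{\eta}} .
\]
This is the counterpart for evaluation forms of the refined formula of
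Keller, Plamondon and Qin \cite{KPQ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work out the subspaces $K^\pm_\f$ for the example of \cite[\S6]{GLS2}. The
quiver $Q$ is of type $\mathsf{D}_4$, with arrows $a_j\colon j\to4$ for
$j=1,2,3$. The module $x'$ has a basis $t_1,\dots,t_4$ with $t_j$ of degree
$j$, such that $a_jt_j=t_4$ and the $\bar a_j$ act by zero. The module $x''$
is simple, spanned by a vector $w$ of degree $4$.

Elements $c\in C^+$ and $b\in C^-$ are given by $c_{a_j}(t_j)=c_jw$ and
$b_{\bar a_j}(w)=b_jt_j$. Thus $C^\pm=\C^3$, $\omega(b,c)=\sum_jb_jc_j$, and
\[
E^+=\C^3/\C(1,1,1),\qquad E^-=\{b\in\C^3\mid b_1+b_2+b_3=0\}.
\]
A flag $\f\in F$ is given by an ordering of $t_1,\dots,t_4,w$ in which $t_4$
comes after $t_1,t_2,t_3$. Let $S$ be the set of $j\le3$ such that $t_j$
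precedes $w$. Then $L^+_\f$ and $L^-_\f$ are the coordinate subspaces
supported on $S$ and on its complement, and we find
\[
\begin{array}{c|cccc}
|S|&0&1&2&3\\ \hline
\dim K^+_\f&0&1&2&2\\
\dim K^-_\f&2&1&0&0
\end{array}
\]
Each column has sum $2=\dim E^+$. The three sets $S$ with one element single
out three points on each of the projective lines $\PP E^+$ and $\PP E^-$. By
Proposition~\ref{prop:count}, $\del_{\mt{\xi}}$ is constant on the complement
of these points in each line. The six exceptional middle terms are the
modules called $A,B,C$ and $M(-1),M(\infty),M(0)$ in \cite{GLS2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recollections}\label{sec:rec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Annihilators}
For a perfect pairing between two vector spaces of finite dimension $n$, and
subspaces $A$, $B$ of one of them, we have $A^{\perp\perp}=A$,
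$\dim A+\dim A^\perp=n$, $(A+B)^\perp=A^\perp\cap B^\perp$ and
$(A\cap B)^\perp=A^\perp+B^\perp$.

\subsection{Euler characteristics}\label{ssec:chi}
On constructible subsets of complex varieties, $\chi$ is additive for finite
disjoint unions and multiplicative for products. An affine space has
$\chi=1$, and $\chi(\PP K)=\dim K$ for every finite-dimensional vector space
$K$. The integral of a constructible function $\varphi$ on $T$ is
$\int_T\varphi=\sum_{a\in\C}a\,\chi(\varphi^{-1}(a))$.

Let $\pi\colon P\to T$ be a morphism of complex varieties and let
$X\subseteq P$ be constructible. Then $\pi(X)$ is constructible by
Chevalley's theorem. Moreover the function
$t\mapsto\chi(X\cap\pi^{-1}(t))$ is constructible, and
\[
\chi(X)=\int_{t\in T}\chi(X\cap\pi^{-1}(t)),
\]
see \cite[Proposition~1]{MP} and \cite[Proposition~4.1.31]{D}. In particular,
$\chi(P)=\chi(\pi(P))$ if all nonempty fibers of $\pi$ are affine spaces.

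\end{document}
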